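\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}

\newcommand{\MaxSP}{\mathsf{MaxSP}}
\newcommand{\MinSP}{\mathsf{MinSP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\Hand}{H_{\mathrm{and}}}
\newcommand{\Hdeg}{H_{\mathrm{deg}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Four-Regime Theorem\\ for Polynomial-Time Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
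Bringmann, Cassis, Fischer and K\"unnemann (2022) showed that, under the Sparse MAX-3-SAT hypothesis, every graph formula in the optimization classes $\MaxSP_k$ and $\MinSP_k$ lies in one of four approximability regimes. How much machinery does this theorem need?

We give a short proof whose only external ingredients are Strassen's algorithm and algebraic geometry codes. The exact algorithm and the constant-factor maximization algorithm come from one observation about hybrids of two solutions. Minimization needs only the random deletion of coordinates. All lower bounds come from one gap reduction.

The hypothesis was refuted in 2026, but the proof does not exploit this: it consists of unconditional algorithms and reductions. Changing one parameter, and using the recent hyperclique algorithm, yields the same four regimes under the low-dimensional $k$-Orthogonal Vectors hypothesis. We include a shortened proof of that algorithm as well.
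\end{abstract}

\section{Introduction}

Many polynomial-time optimization problems ask for the best $k$-tuple of input objects, and nothing much faster than trying all tuples is known. Once approximation is allowed, these problems behave very differently. Nearest and Furthest Neighbor have $(1+\eps)$-approximations in subquadratic time~\cite{ACW16}, although the saving in the exponent conditionally vanishes with~$\eps$~\cite{Rub18,CW19}. Maximum Inner Product conditionally resists even subpolynomial factors~\cite{ARW17,Chen18}. Which other behaviors can occur?

\subparagraph*{The Classes $\MaxSP_k$ and $\MinSP_k$}
Bringmann, Cassis, Fischer and K\"unnemann~\cite{BCFK21,BCFK22} studied this question for problems of the form
\[
  \max_{x_1,\dots,x_k}\#\{y:\phi(x_1,\dots,x_k,y)\}
  \qquad\text{and}\qquad
  \min_{x_1,\dots,x_k}\#\{y:\phi(x_1,\dots,x_k,y)\},
\]
where $\phi$ is quantifier-free. These make up the classes $\MaxSP_k$ and $\MinSP_k$, and exhaustive search solves them in time $O(m^k)$ on inputs of size~$m$. The main theorem of~\cite{BCFK22} answers the question for \emph{graph formulas}, which use a single binary relation and include the three problems above. Its proof occupies seven technical appendices and imports several further results.

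\subsection{Our Results}

We reprove that theorem. Call an algorithm \emph{fast} if it runs in time $O(m^{k-\delta})$ for a constant $\delta>0$, its \emph{saving}. The Sparse MAX-3-SAT hypothesis~\cite{AV20} asserts that for each $\delta>0$ there is a $c$ such that MAX-3-SAT with $N$ variables and $cN$ clauses cannot be solved in time $O(2^{(1-\delta)N})$.

\begin{theorem}[{\cite[Theorem 1]{BCFK22}}]\label{thm:main}
Let $k\ge2$ and let $\psi$ be a $\MaxSP_k$ or $\MinSP_k$ graph formula. If the Sparse MAX-3-SAT hypothesis holds, then exactly one of the following is true.
\begin{description}
\item[R1] $\psi$ has a fast exact algorithm.
\item[R2] $\psi$ has a fast $(1+\eps)$-approximation for every $\eps>0$, but no single saving is attainable for all~$\eps$.
\item[R3] $\psi$ has a fast $(1+\eps)$-approximation for some constant $\eps>0$, but not for every $\eps>0$.
\item[R4] \emph{(Maximization.)} $\psi$ has a fast $O(m^\eps)$-approximation for every $\eps>0$, but no single saving is attainable for all~$\eps$.

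\emph{(Minimization.)} No fast algorithm decides whether the optimum of $\psi$ is~$0$.
\end{description}
\end{theorem}

The proof consists of Section~\ref{sec:overview} and Appendices~\ref{app:vector} to~\ref{app:hardness}. It is shorter than the original for four reasons.
\begin{itemize}
\item The theorem asserts only that two gaps in the spectrum are empty: the one between R1 and R2, and the one between R3 and R4. Proving this requires neither an approximation scheme nor the model-checking dichotomy of~\cite{BFK19}.
\item Comparing a solution with its hybrids with one fixed solution gives both the exact algorithm and the constant-factor maximization algorithm.
\item For minimization, we sample coordinates so that no false positive survives. Listing algorithms are then unnecessary.
\item The lower bounds do not pass through Orthogonal Vectors. A closed-form gadget replaces an inductive construction, and the AM--GM inequality replaces expander walks.
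\end{itemize}
Beyond Theorem~\ref{thm:main}, the authors of~\cite{BCFK22} determine the regime of almost every formula. Appendix~\ref{app:locate} recovers this placement too. We do not treat their results on additive approximation, and we make no attempt to match their explicit approximation constants.

\subparagraph*{On the Status of the Hypothesis}
The Sparse MAX-3-SAT hypothesis is now known to be false. This follows from the refutations of the Exponential Time Hypothesis~\cite{Ant26,OAI26}, as observed in~\cite{Maj26}, and also from the new hyperclique algorithms~\cite{Fis26,ALPPW26,CIMY26}. Read as a bare implication, Theorem~\ref{thm:main} therefore holds vacuously. That argument classifies nothing, and our proof does not use it. Instead, the proof has a parameter~$r$. The choice $r=\min\{k,3\}$ gives Theorem~\ref{thm:main}, and the choice $r=k$ gives a version whose hypothesis is, to our knowledge, still open.

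\begin{theorem}\label{thm:ov}
The conclusion of Theorem~\ref{thm:main} also holds under the low-dimensional $k$-Orthogonal Vectors hypothesis.
\end{theorem}

Theorem~\ref{thm:ov} needs a hyperclique algorithm; given one, it could also be assembled from the lemmas of~\cite{BCFK22}. In Appendix~\ref{app:clique} we prove Fischer's algorithm~\cite{Fis26} in under a page, replacing his recursion on matrix-valued arrays by a single tensor expansion. A reader who wants only the bare implication needs only that appendix, which uses no codes.

\subsection{Further Related Work}

\subparagraph*{Algorithms}
Several ideas are kept from~\cite{BFK19,BCFK22}: removing heavy vertices and grouping the rest, fixing a reference solution, deriving the polynomial-factor approximation from sparsity, and reducing low-degree objectives to clique detection. The last of these goes back to Williams~\cite{Wil05}, as does the split-and-list reduction. Coordinate sampling is the locality-sensitive hashing of Indyk and Motwani~\cite{IM98}; it was used to reduce minimization to zero testing in~\cite{CW19,BCFK22}.

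\subparagraph*{Gap Reductions}
Our Lemma~\ref{lem:gap} is an instance of the distributed PCP method~\cite{ARW17}. It uses the protocol of Aaronson and Wigderson~\cite{AW09} with algebraic geometry codes, following Rubinstein~\cite{Rub18}. The multiparty version appears in~\cite{KLM19}, and the version for exact inner products in~\cite{CW19}. A footnote of~\cite{BCFK22} suggests such a direct route from exact inner products without carrying it out. Tensor products are a standard way to amplify inner product gaps, see e.g.~\cite{Val15}. We apply them to disjoint groups of coordinates, at the point where~\cite{BCFK22} relies on Chen's expander walks~\cite{Chen18}.

\section{Preliminaries}

Throughout, $2\le r\le k$ are constants, $[k]=\{1,\dots,k\}$, and $\tilde O$ hides polylogarithmic factors. As in~\cite{BCFK22}, algorithms may be randomized, and we read the hypotheses accordingly. We tacitly reduce the error of a subroutine by taking the median of logarithmically many runs. Savings are assumed to be at most~$1$, and inputs to be sufficiently large.

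\subsection{Graph Formulas}

An instance is a $(k+1)$-partite graph with parts $X_1,\dots,X_k,Y$. Its size $m$ counts vertices and edges.\footnote{In~\cite{BCFK22}, $m$ counts edges and the number of vertices is assumed to be $O(m)$.} A graph formula $\psi$ is given by a Boolean combination $\phi$ of the atoms $E(x_i,x_j)$ and $E(x_i,y)$. The value of a tuple $x\in X_1\times\dots\times X_k$ is $\Val(x)=\#\{y\in Y:\phi(x,y)\}$, and $\OPT$ is the largest or smallest value. A \emph{$\rho$-approximation} returns a number in $[\OPT/\rho,\OPT]$ when maximizing, and in $[\OPT,\rho\cdot\OPT]$ when minimizing. An \emph{approximation scheme} provides a fast $(1+\eps)$-approximation for each $\eps>0$. It is \emph{efficient} if the saving does not depend on~$\eps$.

Let $f\colon\{0,1\}^k\to\{0,1\}$ be the function obtained from $\phi$ by setting all atoms $E(x_i,x_j)$ to false. In a \emph{vector instance} every edge touches~$Y$. We then regard each $x_i$ as a vector in $\{0,1\}^Y$, so that
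\[
  \Val(x)=\sum_{y\in Y}f(x[y]),\qquad\text{where } x[y]=(x_1[y],\dots,x_k[y]).
\]
A vector instance is \emph{$s$-sparse} if each vector has at most $s$ ones. In that case a value can be computed in time $O(s)$, and any two values differ by at most $2ks$.

For $S\subseteq[k]$, an \emph{$S$-restriction} of $f$ is a function $g\colon\{0,1\}^S\to\{0,1\}$ obtained by fixing the inputs outside~$S$.

\subsection{Two Auxiliary Problems}

\begin{definition}[Hyperclique]
In the \emph{$r$-Hyperclique} problem we are given tables of functions $F_1,\dots,F_r\colon[n]^r\to\{0,1\}$, where $F_i$ does not depend on its $i$-th argument. We ask whether $F_1(x)=\dots=F_r(x)=1$ for some~$x$. The problem is \emph{easy} if it can be solved in time $O(n^{r-\delta})$ for some $\delta>0$.
\end{definition}

For $r=2$ the problem is trivially easy. For $r=3$ it is triangle detection, which is easy by Strassen's algorithm~\cite{Str69}.

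\begin{definition}[Local Minimum Inner Product]
Let $X_1,\dots,X_k$ be lists of $n$ vectors in $\{0,1\}^d$, and let $\IP(x)=\sum_y\prod_i x_i[y]$. The lists are \emph{$r$-local} if each coordinate $y$ comes with an \emph{active set} $S\subseteq[k]$ of size~$r$ such that $x_i[y]=1$ for all $i\notin S$ and $x_i\in X_i$. In \emph{$r$-local MinIP} we are given such lists and a target~$t$, and ask whether $\IP(x)\le t$ for some tuple~$x$. The problem is \emph{hard} if for every $\delta>0$ there is a $c$ such that it cannot be solved in time $O(n^{k-\delta})$ for $d\le c\log n$.
\end{definition}

The low-dimensional $k$-Orthogonal Vectors hypothesis says that the special case $r=k$, $t=0$ is hard.

\section{Technical Overview}\label{sec:overview}

We state four lemmas and derive the theorems from them. The lemmas are proved in Appendices~\ref{app:vector} to~\ref{app:hardness}.

\subsection{Exact Optimization}

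The criterion for exact solvability is a parity count.

\begin{definition}[Balanced Set]
A set $S\subseteq[k]$ is \emph{balanced} if every $S$-restriction of $f$ has equally many satisfying assignments of even and of odd Hamming weight.
\end{definition}

\begin{lemma}[Exact Optimization]\label{lem:exact}
If $r$-Hyperclique is easy and some set of size $r$ is balanced, then $\psi$ has a fast exact algorithm.
\end{lemma}

\subsection{Approximation}

The two approximation lemmas need no assumption.

\begin{lemma}[Maximization]\label{lem:max}
Let $\psi$ be a $\MaxSP_k$ graph formula.
\begin{enumerate}
\item[(a)] Unless $f$ has exactly one satisfying assignment, $\psi$ has a fast $(2^k-1)$-approximation.
\item[(b)] For every $\eps>0$, $\psi$ has a fast $O(m^\eps)$-approximation.
\end{enumerate}
\end{lemma}

\begin{lemma}[Minimization]\label{lem:min}
Let $\psi$ be a $\MinSP_k$ graph formula. If a fast algorithm decides whether $\OPT=0$, then $\psi$ has a fast constant-factor approximation.
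\end{lemma}

\subsection{Lower Bounds}

Both lower bounds come from one deterministic reduction that creates a constant gap in the inner product. Part~(a) expresses this inner product through~$f$, and part~(b) amplifies the gap.

\begin{lemma}[Lower Bounds]\label{lem:lower}
Suppose that $r$-local MinIP is hard.
\begin{enumerate}
\item[(a)] If no set of size $r$ is balanced, then $\psi$ has no efficient approximation scheme.
\item[(b)] If $\psi$ maximizes and $f$ has exactly one satisfying assignment, then for every $\delta>0$ there is an $\eps>0$ such that $\psi$ has no $O(m^\eps)$-approximation with saving~$\delta$.
\end{enumerate}
\end{lemma}

\subsection{Proving the Main Theorem}

\begin{proposition}\label{prop:general}
If $r$-Hyperclique is easy and $r$-local MinIP is hard, then every $\MaxSP_k$ or $\MinSP_k$ graph formula $\psi$ lies in exactly one of R1--R4.
\end{proposition}

\begin{proof}
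The algorithms promised in each of R1, R2 and R3 violate the lower bound of every later regime. Hence at most one regime applies.

If some set of size $r$ is balanced, then $\psi$ lies in R1 by Lemma~\ref{lem:exact}. Otherwise $\psi$ has no efficient approximation scheme, by Lemma~\ref{lem:lower}(a). If it has a fast constant-factor approximation, it therefore lies in R2 or R3, according to whether it has an approximation scheme. So suppose that it has no fast constant-factor approximation.
\begin{itemize}
\item If $\psi$ minimizes, it lies in R4 by Lemma~\ref{lem:min}.
\item If $\psi$ maximizes, then $f$ has exactly one satisfying assignment by Lemma~\ref{lem:max}(a). Thus $\psi$ lies in R4 by Lemmas~\ref{lem:max}(b) and~\ref{lem:lower}(b).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\min\{k,3\}$, so that $r$-Hyperclique is easy. We show that $r$-local MinIP is hard. Given a 3-CNF with $N$ variables and $cN$ clauses, pad the variables and split them into $k$ equal groups. Let $X_i$ list the $n=2^{\lceil N/k\rceil}$ assignments to group~$i$. For each clause~$y$, put $x_i[y]=0$ if $x_i$ makes a literal of $y$ true, and $x_i[y]=1$ otherwise. A clause meets at most $r$ groups, so the lists are $r$-local. Their dimension is at most $ck\log n$, and $\IP(x)$ counts the violated clauses. By trying all targets, an $O(n^{k-\delta})$-time algorithm would solve MAX-3-SAT in time $2^{(1-\delta/k)N}\operatorname{poly}(N)$. By the hypothesis, no $\delta>0$ allows this for every~$c$.
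\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Let $r=k$. Then $r$-local MinIP is hard by assumption, and $r$-Hyperclique is easy by Theorem~\ref{thm:clique}.
\end{proof}

\section{Discussion and Open Problems}

The division into four regimes survives the fall of the Sparse MAX-3-SAT hypothesis, but the position of individual formulas does not. In particular, the evidence that R3 is nonempty came from the hardness of $r$-local MinIP for some $r<k$, which fails.

\begin{openproblem}
Does any graph formula lie in R3 under the low-dimensional $k$-Orthogonal Vectors hypothesis? Is Maximum $4$-Agreement such a formula?
\end{openproblem}

Algebraic geometry codes are the one deep tool that our lower bounds share with the original ones.

\begin{openproblem}
Is there an elementary proof of Lemma~\ref{lem:gap}?
\end{openproblem}

\appendix
\section*{Appendix}

Appendices~\ref{app:vector} to~\ref{app:hardness} prove the four lemmas and so complete the proof of Theorem~\ref{thm:main}. That proof does not use Appendix~\ref{app:locate}, which locates individual formulas, or Appendix~\ref{app:clique}, which gives the hyperclique algorithm.

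\section{Vector Optimization Problems}\label{app:vector}

We first show that it suffices to design algorithms for sparse vector instances.

\begin{lemma}[Reduction to Sparse Vectors]\label{lem:sparse}
Let $0<\gamma\le1$ and let $\rho(m)\ge1$ be nondecreasing. If $m^\gamma$-sparse vector instances of size at most $m$ have a fast $\rho(m)$-approximation, then so do all instances of~$\psi$.
\end{lemma}

\begin{proof}
Once all variables but one are fixed, the values for all choices of the last one can be computed in time $O(m)$: count the vertices of $Y$ by their adjacency pattern to the fixed vertices, and adjust these counts along the edges of each candidate. There are $O(m/s)$ vertices of degree more than~$s$. Hence in time $O(m^k/s)$ we can evaluate all tuples containing such a vertex, and then delete these vertices from the~$X_i$. With $s=m^\gamma$, this extends the given algorithm to all vector instances, say with saving~$\delta$.

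For a general instance, perform the same deletion with $s=m^{1/4}$. Split each $X_i$ greedily into $O(m/s)$ groups, each with $O(s)$ vertices and incident edges. A \emph{box} consists of one group from each~$X_i$.

At most $O(m\cdot(m/s)^{k-2})$ boxes contain an edge between two of their groups. In each of these we evaluate all $O(s^k)$ tuples, in time $O(s)$ per tuple. This costs $O(m^{k-1}s^3)=O(m^{k-1/4})$ in total.

In any other box, a vertex $y$ with no neighbor in the box contributes $f(0,\dots,0)$ to every value. The box is thus a vector instance of size $O(s)$ plus a known nonnegative offset, and adding the offset preserves the approximation ratio. These boxes cost $\tilde O((m/s)^ks^{k-\delta})=\tilde O(m^{k-\delta/4})$. We return the best of all the numbers found.
\end{proof}

For tuples $x,a$ of a vector instance and $T\subseteq[k]$, the \emph{hybrid} $x^T$ is obtained from $x$ by replacing $x_i$ with $a_i$ for all $i\in T$. The following is immediate.

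\begin{observation}[Hybrids]\label{obs:hybrid}
For each $S\subseteq[k]$ and each coordinate~$y$, one of two cases holds.
\begin{enumerate}
\item[(i)] Some $i\in S$ has $x_i[y]=a_i[y]$. Then $x^T[y]$ does not depend on whether $i\in T$.
\item[(ii)] For every $T\subseteq S$, the pattern $x^T[y]$ is $x[y]$ with the bits in $T$ flipped.
\end{enumerate}
\end{observation}

\section{Exact Optimization}\label{app:exact}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Say that $S=[r]$ is balanced and that $r$-Hyperclique takes time $O(n^{r-\delta})$. By Lemma~\ref{lem:sparse} we may assume an $s$-sparse vector instance with $s=m^{\delta/(2r)}$. Enumerate the variables outside~$S$. For each choice, fix any tuple $a$ extending it. Then every tuple $x$ extending this choice satisfies
\[
  \sum_{T\subseteq S}(-1)^{|T|}\Val(x^T)=0.
\]
Indeed, consider one coordinate. In case~(i) of Observation~\ref{obs:hybrid} its contributions cancel in pairs, and in case~(ii) they cancel because $S$ is balanced. Rearranging,
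\[
  \Val(x)=\Val(a)+\sum_{i\in S}w_i(x),\qquad
  w_i(x)=\sum_{\substack{\emptyset\ne T\subseteq S\\ \min T=i}}(-1)^{|T|+1}\bigl(\Val(x^T)-\Val(a)\bigr).
\]
The function $w_i$ does not depend on $x_i$ and takes integer values of magnitude $O(s)$. We tabulate it in time $O(m^{r-1}s)$. For each of the $O(s^r)$ possible vectors $(t_1,\dots,t_r)$, one call to $r$-Hyperclique decides whether some $x$ has $w_i(x)=t_i$ for all~$i$. This reveals all values that occur. The total time is $\tilde O(m^{k-r}\cdot s^rm^{r-\delta})=\tilde O(m^{k-\delta/2})$.
\end{proof}

\section{Approximation Algorithms}\label{app:approx}

\subsection{Maximization}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
(a) By Lemma~\ref{lem:sparse} we may assume a vector instance. If $f$ is unsatisfiable then $\OPT=0$, so let $f$ have at least two satisfying assignments. Fix any tuple~$a$, and return the best value of a tuple that shares a vector with~$a$. This takes time $O(m^{k-1})$, as in the proof of Lemma~\ref{lem:sparse}.

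Let $x$ be optimal and let $y$ be a coordinate with $f(x[y])=1$. Apply Observation~\ref{obs:hybrid} with $S=[k]$. In case~(i), the hybrid $x^{\{i\}}$ also counts~$y$. In case~(ii), the hybrids show every pattern at~$y$, so some $x^T$ with $T\ne\emptyset$ shows a second satisfying assignment. Hence
\[
  \OPT\le\sum_{\emptyset\ne T\subseteq[k]}\Val(x^T),
\]
and the algorithm examines each of these $2^k-1$ hybrids.

(b) Let $\eps\le1$. By Lemma~\ref{lem:sparse} we may assume an $m^\eps$-sparse vector instance. Any two values differ by at most $2km^\eps$, so every positive value is a $(2km^\eps+1)$-approximation. The number of neighbors of $y$ in $X_i$ tells us which bits the vectors of $X_i$ offer at~$y$. In time $O(m)$ we can thus either find a coordinate and a tuple that satisfies $f$ there, or conclude that $\OPT=0$.
\end{proof}

\subsection{Minimization}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
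Let the zero test have saving~$\delta$, and put $C=2(k+1)/\delta$. After one call we may assume that $\OPT\ge1$. For $t=1,2,4,\dots$ up to $2m$, perform $\lceil m^{\delta/2}\ln m\rceil$ trials. A trial deletes each $y\in Y$ independently with probability $m^{-\delta/(2t)}$, and \emph{succeeds} if the remaining instance has optimum~$0$. Return $Ct$ for the first $t$ with a successful trial. The running time is $\tilde O(m^{k-\delta/2})$.

In one trial, a tuple of value $v$ drops to value $0$ with probability $m^{-\delta v/(2t)}$. If $\OPT\le t$, some trial for $t$ therefore succeeds with probability at least $1-1/m$. If $\OPT>Ct$, a union bound over the tuples shows that a trial succeeds with probability at most $m^k\cdot m^{-(k+1)}=1/m$. There are only $\tilde O(\sqrt m)$ trials. So with probability $1-o(1)$, the first successful $t$ satisfies $\OPT/C\le t<2\,\OPT$, and the output is a $2C$-approximation.
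\end{proof}

\section{Hardness of Approximation}\label{app:hardness}

\subsection{The Gap Reduction}

We use the following standard fact about algebraic geometry codes.

\begin{theorem}[{\cite{GS96,SAKSD01}, see~\cite[Section 3.5.2]{KLM19}}]\label{thm:codes}
For every $r$ there is a constant $R$ with the following property. For every sufficiently large prime $p$ and every $D\ge p$, there are linear codes $A,B\subseteq\F_{p^2}^M$ of length $D\le M\le RD$ such that:
\begin{itemize}
\item every word in $\F_{p^2}^D$ is a prefix of a word in~$A$;
\item the coordinatewise product of any $r$ words in $A$ lies in~$B$;
\item distinct words in $B$ differ in at least $M/2$ positions.
\end{itemize}
For fixed~$p$, bases of $A$ and $B$ can be computed in time $\operatorname{poly}(D)$.\footnote{It matters that $R$ does not depend on~$p$. Let $p\ge6r$, and take the level $j$ of the Garcia--Stichtenoth tower with $p^j\le8rD<p^{j+1}$. It has genus $g<p^j$ and at least $(p-1)p^j$ rational places besides~$P_\infty$. Evaluate the Riemann--Roch spaces of $(D+2g-1)P_\infty$ and $r(D+2g-1)P_\infty$ at $M=2r(D+2g)\le34r^2D$ of these places.}
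\end{theorem}

\begin{lemma}[Gap Reduction]\label{lem:gap}
Let $\kappa=\binom kr$ and $\eta=1/(2\kappa)$. For all $c,\gamma>0$ there are a constant $K$ and a deterministic $\tilde O(n^{1+\gamma})$-time reduction that maps an instance of $r$-local MinIP with $d\le c\log n$ to $O(n^\gamma)$ outputs. Each output consists of $r$-local lists of $n$ vectors. Its coordinates form $L=\Theta(\log n)$ blocks of size~$K$, and each block contributes $0$ or $1$ to every inner product. Moreover:
\begin{description}
\item[Completeness:] For a YES instance, some output has $\max_x\IP(x)=L$.
\item[Soundness:] For a NO instance, every output has $\max_x\IP(x)\le(1-\eta)L$.
\end{description}
\end{lemma}

\begin{proof}
Let $p$ be a large constant prime, and apply Theorem~\ref{thm:codes} with $D=\lceil c\log n/(p-1)\rceil$. For each set $S$ of size~$r$, arrange the coordinates with active set $S$ in an array with $p-1$ rows and $D$ columns, padding with zeros. For $i\in S$ and $x_i\in X_i$, extend row $h$ of $x_i$ to a codeword $e_{S,h}(x_i)\in A$. For a tuple $x$ define, with coordinatewise products,
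\[
  w_S(x)=\sum_{h=1}^{p-1}\ \prod_{i\in S}e_{S,h}(x_i)\ \in B.
\]
Let $w(x)\in B^\kappa$ be the concatenation of these words. Its length is $L=\kappa M=\Theta(\log n)$.

The first $D$ symbols of $w_S(x)$ are the contributions of the $D$ columns to $\IP(x)$. These contributions are less than~$p$, so nothing is lost modulo~$p$. Call $w\in B^\kappa$ \emph{accepting} if its $\kappa D$ symbols at these positions lie in $\{0,\dots,p-1\}$ and their sum over the integers is at most~$t$. Then $w(x)$ is accepting if and only if $\IP(x)\le t$. The number of accepting words is at most
\[
  p^{2\kappa RD}=O\bigl(n^{2\kappa Rc\log p/(p-1)}\bigr),
\]
which is $O(n^\gamma)$ if $p$ is large enough.

For each accepting $w$ we produce one output, in which the inner product of $x$ counts the positions where $w(x)$ and $w$ agree. Consider position $j$ of the part indexed by~$S$. The symbol of $w(x)$ there is determined by the \emph{messages} $(e_{S,h}(x_i)[j])_{h}\in\F_{p^2}^{p-1}$ of the vectors $x_i$ with $i\in S$. Create a block with one coordinate, with active set~$S$, for each of the $K=p^{2(p-1)r}$ message tuples $\mu=(\mu_i)_{i\in S}$. For $i\in S$, the vector $x_i$ gets a $1$ at $\mu$ exactly if its message is $\mu_i$ and $\mu$ yields the symbol that $w$ has at this position. The block contributes $1$ if $w(x)$ and $w$ agree there, and $0$ otherwise.

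If $x$ is a solution, then $w=w(x)$ is accepting and gives $L$ agreements. In a NO instance no $w(x)$ is accepting, so every $w(x)$ differs from every accepting $w$ in at least $M/2=\eta L$ positions.
\end{proof}

\subsection{The Two Lower Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $0<\delta\le1$. Choose $c$ such that $r$-local MinIP with $d\le c\log n$ cannot be solved in time $O(n^{k-\delta/3})$, and apply Lemma~\ref{lem:gap} with $\gamma=\delta/(2k+2)$. In both parts we convert each output into a vector instance of $\psi$ of size $m=O(n^{1+\gamma})$. For a suitable $\eps>0$, the approximation in question will then separate completeness from soundness. If it had saving~$\delta$, the total time would be $\tilde O(n^{\gamma+(1+\gamma)(k-\delta)})\le\tilde O(n^{k-\delta/2})$, a contradiction.

\medskip
(a) For each set $S$ of size~$r$, fix an $S$-restriction $g$ with unequal numbers of even and odd satisfying assignments. Let $P\subseteq\{0,1\}^S$ be the parity class containing more of them if $\psi$ maximizes, and fewer if $\psi$ minimizes. Write $g(P)$ and $g(\bar P)$ for the two counts.

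Replace each coordinate $y$ with active set $S$ by the coordinates $(u,v)\in P\times\{0,1\}^S$. At $(u,v)$, a vector $x_i$ with $i\in S$ gets the entry
\[
  u_i\ \text{ if } x_i[y]=1,\qquad v_i\ \text{ if } x_i[y]=0.
\]
Vectors with $i\notin S$ get the constants that define~$g$. If $x_i[y]=1$ for all~$i$, the pattern at a random $(u,v)$ is uniform on~$P$. Otherwise it is uniform on $\{0,1\}^S$, because any $r-1$ bits of $u$ are uniform. The $2^{2r-1}$ new coordinates therefore contribute
\[
  2^{r-1}\bigl(g(P)+g(\bar P)\bigr)+2^{r-1}\bigl(g(P)-g(\bar P)\bigr)\prod_i x_i[y].
\]
Repeat each gadget a constant number of times, so that the coefficient of the product is the same for all~$S$. Then $\Val(x)=\alpha+\beta\IP(x)$ for known integers $\alpha$ and~$\beta$, where $\beta>0$ when maximizing and $\beta<0$ when minimizing. In both cases $\OPT=\alpha+\beta\max_x\IP(x)$. There are $O(L)$ coordinates, so a $(1+\eps)$-approximation determines $\max_x\IP(x)$ up to an additive error $O(\eps L)$. For small enough constant $\eps$, this is less than $\eta L/2$.

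\medskip
(b) Let $G$ be a large constant. Form $\ell=\lfloor L/G\rfloor$ disjoint groups of $G$ blocks, and discard the remaining blocks. Replace each vector by the tensor product of its restrictions to the $\ell$ groups. The new dimension is
\[
  (GK)^\ell\le2^{L\log(GK)/G}\le n^\gamma
\]
if $G$ is large enough. The new inner product is the product of the inner products within the groups. For the tuple in the completeness case it equals~$G^\ell$. In the soundness case the $\ell$ factors sum to at most $(1-\eta)L$, so by the AM--GM inequality their product is at most
\[
  \bigl((1-\eta)L/\ell\bigr)^\ell\le(1-\eta/2)^\ell\,G^\ell
\]
for large~$n$. Since $\ell=\Theta(\log n)$, the gap is at least $n^{3\eps}$ for a constant $\eps>0$. This exceeds $O(m^\eps)$, as $m=O(n^2)$. Finally, complement the vectors of each $X_i$ for which the satisfying assignment of $f$ has a $0$ in position~$i$. Then $\Val$ equals the new inner product.
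\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Locating a Formula}\label{app:locate}

The placement in~\cite{BCFK22} uses two parameters. The number $\Hdeg$ is the largest $h$ such that every set $S$ of size $h$ has an $S$-restriction of degree~$h$ over the reals. The number $\Hand$ is the largest $h$ such that every set $S$ of size $h$ has an $S$-restriction with exactly one satisfying assignment. Both are $0$ for constant~$f$. Both properties pass from $h$ to smaller sizes.

\begin{proposition}\label{prop:locate}
Under the assumptions of Proposition~\ref{prop:general}, $\psi$ lies in R1 if and only if $\Hdeg<r$. If $\Hdeg\ge r$, the following holds.
\begin{enumerate}
\item[(a)] If $\Hand\le1$, then $\psi$ lies in R2.
\item[(b)] If $\psi$ maximizes, then it lies in R4 if and only if $\Hand=k$, and it lies in R3 if $r\le\Hand<k$.
\item[(c)] If $\psi$ minimizes, then it lies in R4 if $\Hand\ge r$, and in R2 or R3 if $\Hand<\min\{k,3\}$.
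\end{enumerate}
\end{proposition}

For $r=\min\{k,3\}$, this is the placement of~\cite[Figure 1]{BCFK22}.

\begin{proof}
Up to sign, the top coefficient of a restriction is the difference between its numbers of even and odd satisfying assignments. So $\Hdeg<r$ means that some set of size $r$ is balanced, and the first claim follows from Lemmas~\ref{lem:exact} and~\ref{lem:lower}(a).

\medskip
(a) We give an approximation scheme. By Lemma~\ref{lem:sparse}, assume an $s$-sparse vector instance with $s=\sqrt m$. Say that no $\{1,2\}$-restriction has exactly one satisfying assignment, and enumerate $x_3,\dots,x_k$. Each coordinate then contributes a function $g(x_1[y],x_2[y])$. If $g$ has an even number of satisfying assignments, it is the XOR of two unary functions. If it has three, then $2g$ is a sum of three such XORs, one for each pair of satisfying assignments. Hence $2\Val$ is the Hamming distance between two strings $u(x_1)$ and $v(x_2)$ of length $O(m)$. Changing $x_1$ or $x_2$ changes only $O(s)$ of their bits.

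Fix any pair $(a_1,a_2)$. If its value exceeds a large multiple of $s/\eps$, it is a $(1+\eps)$-approximation. Otherwise, XOR all strings with $u(a_1)$, after which each has $O(s/\eps)$ ones. In time $\tilde O(ms)$, a random $\pm1$ projection to $O(\eps^{-2}\log m)$ dimensions preserves all squared Euclidean distances up to a common scaling and a factor $1\pm\eps$~\cite{Ach03}. For $m$ such points, $(1+\eps)$-approximate bichromatic closest and furthest pairs can be found in time $\tilde O(m^{2-\delta(\eps)})$ with $\delta(\eps)>0$~\cite[Theorem 1.5]{ACW16}. Evaluating the pair found gives a $(1+O(\eps))$-approximation.

\medskip
(b) The condition $\Hand=k$ says that $f$ has exactly one satisfying assignment, so the first part follows from Lemmas~\ref{lem:max} and~\ref{lem:lower}(b). If $\Hand\ge r$, then every active set has a restriction that is a conjunction of $r$ literals. Thus any $r$-local lists translate, coordinate by coordinate, into a vector instance with $\Val=\IP$. The constant $\eta$ in Lemma~\ref{lem:gap} does not depend on $c$ or~$\gamma$, so there is no fast $(1+\eta)$-approximation.

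\medskip
(c) In the proof of Lemma~\ref{lem:gap}, use the message tuples that yield a symbol \emph{different} from that of~$w$. The inner product then counts disagreements, so some output has minimum $0$ if and only if the input is a YES instance. If $\Hand\ge r$, the translation from~(b) rules out a fast zero test. If $\Hand<\min\{k,3\}$, a fast zero test exists by the dichotomy of~\cite{BFK19}, and Lemma~\ref{lem:min} applies.
\end{proof}

\section{Hyperclique Detection}\label{app:clique}

The swap identity, the two evaluation orders and the induction on $r$ below are all Fischer's~\cite{Fis26}. Only their organization is ours, and we claim no priority over the concurrent papers~\cite{ALPPW26,CIMY26}.

\begin{theorem}[\cite{Fis26}]\label{thm:clique}
Let $r\ge3$ and $H_r=\sum_{x\in[n]^r}F_1(x)\cdots F_r(x)$, where the array $F_h$ does not depend on~$x_h$. For some $\delta>0$, an arithmetic circuit for $H_r$ with gates $+,-,\times$ can be constructed in time $O(n^{r-\delta})$. In particular, $r$-Hyperclique is easy.
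\end{theorem}

\begin{proof}
The last claim follows by evaluating the circuit modulo $n^r+1$. For $r=3$ use Strassen's algorithm. Now let $r\ge4$, and let $\delta<1$ be the constant for $r-1$. Let $q$ be a large constant, assume that $q$ and $n$ are powers of two, and put $\ell=\lfloor\frac12\log_qn\rfloor$. Split off the last $\ell$ base-$q$ digits $i$ of $x_1$ and $j$ of~$x_2$, and call the rest of $x$ the \emph{outer tuple}. We measure cost per outer tuple, so that exhaustive search costs~$q^{2\ell}$.

\emph{Batching.} Let $e\le q^\ell$ be a power of two. A signed sum of $e$ monomials, each with one entry from each of the same $r-2$ or fewer arrays, costs $O(e^{1-\delta})$. To see this, pad with all-ones arrays so that there are exactly $r-2$. Fix the two outer variables that none of them omits, and cut the ranges of the others into intervals of length~$e$. On each resulting cube, the $e^{r-2}$ desired sums are the partial derivatives of $H_{r-1}$, on domain $[e]$, with respect to the array that omits the summation index. By the Baur--Strassen theorem~\cite{BS83}, computing all partial derivatives increases the circuit size by only a constant factor, which gives $O(e^{r-1-\delta})$ per cube. (For $r=4$ this is just a product of two $e\times e$ matrices.)

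\emph{Expansion.} For a fixed outer tuple we need $U^\top V$, where
\[
  U_{ij}=F_2(i)\,F_3(i,j),\qquad V_{ij}=F_1(j)\prod_{h\ge4}F_h(i,j).
\]
Let $\sigma$ be the $q^2\times q^2$ permutation matrix that swaps two digits. For $Q\subseteq[\ell]$, let $M_Q$ be the tensor product with factor $\sigma$ at the digit positions in $Q$ and $I-\sigma$ elsewhere. Then $U^\top V=\sum_QU^\top M_QV$. Each term can be evaluated in two ways.
\begin{enumerate}
\item In terms of standard basis vectors, $\sigma=\sum_{a,b}\mathbf e_{ab}\mathbf e_{ba}^\top$ and $I-\sigma=\sum_{a<b}(\mathbf e_{ab}-\mathbf e_{ba})(\mathbf e_{ab}-\mathbf e_{ba})^\top$. So with $e=2^{\ell-|Q|}$, the term is a sum of at most $q^{2\ell}/e$ products. Each multiplies a signed sum of $e$ entries of $U$ by a signed sum of $e$ entries of~$V$. By batching, the cost is $O(q^{2\ell}2^{-\delta(\ell-|Q|)})$.
\item Expanding the factors $I-\sigma$ gives at most $2^\ell$ sums $\pm\sum_{i,j}U_{ij}V_{i'j'}$. In each, $(i',j')$ arises from $(i,j)$ by swapping the digits in a fixed superset of~$Q$. The factor $F_2(i)F_1(j')$ does not depend on the digits of $j$ in~$Q$. We first sum the product of the other $r-2$ arrays over these digits, by batching with $e=q^{|Q|}$. The cost is $O(2^\ell q^{2\ell-\delta|Q|})$.
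\end{enumerate}
Choose a constant $0<\lambda<1/2$ such that at most $2^{\delta\ell/4}$ sets $Q$ have size at most~$\lambda\ell$, and then choose $q$ with $q^{\delta\lambda}\ge8$. Use the first way for these sets and the second way for all others. The total cost per outer tuple is $O(q^{2\ell}(2^{-\delta\ell/4}+2^{-\ell}))$. Since $\ell=\Theta(\log n)$, the circuit has size and construction time $n^{r-\Omega(1)}$.
\end{proof}

The case $r=4$ refutes the Sparse MAX-3-SAT hypothesis by the reduction of~\cite{Wil07}. Split the $N$ variables into four groups with $n=2^{\lceil N/4\rceil}$ assignments each, and assign every clause to a group that it misses. Put $\tau=2n^4$, and let $F_h(x)$ be $\tau$ raised to the number of satisfied clauses among those assigned to group~$h$. The maximum number of satisfied clauses is then $\lfloor\log_\tau H_4\rfloor$. Evaluating the circuit modulo a large enough number with $\operatorname{poly}(N)$ bits takes time $2^{(1-\delta/4)N}\operatorname{poly}(N)$.

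\end{document}
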